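\documentstyle[preprint,aps]{revtex}
\tightenlines
\begin{document}
\draft
\title{Critical behavior of frustrated systems:
the Fisher exponent to order $1/N^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We compute the Fisher exponent $\eta$ of three-dimensional frustrated magnets
with $O(N)\times O(m)$ symmetry to order $1/N^3$, in closed form and for every
$m$. The exponents of the chiral fixed point were previously known to order
$1/N^2$. For stacked triangular antiferromagnets we find
$\eta=0.405285/N-0.219008/N^2-3.104829/N^3+O(N^{-4})$.
All integrals are evaluated analytically. The known third-order result for the
ferromagnet is not used, and it is recovered for $m=1$.
\end{abstract}
\vspace{1.cm}
P.A.C.S. numbers: 05.70.Jk, 64.60.Fr, 75.10.Hk, 11.15.Pg

The $N$-component spins of a Stacked Triangular Antiferromagnet (STA) order in
a planar $120^\circ$ pattern. The transition is described by a Landau-Wilson
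model with $O(N)\times O(2)$ symmetry and, when continuous, is governed by the
chiral fixed point \cite{Kawamura}. Loison {\it et al.} \cite{Loison} estimated
its exponents for $5\le N\le100$ from resummed three-loop renormalization group
(RG) series, and found a marked conflict with their Monte Carlo (MC) data at
$N=6$. The series have since reached six \cite{Six} and ten \cite{Ten} loops in
$d=3$, and six loops in $d=4-\epsilon$ \cite{KKS}. The last of these places the
lower end of the chiral branch at $N_c=5.96(19)$. The functional RG gives
$N_c=6.0(7)$ \cite{FRG}, and the numerical conformal bootstrap $N_c>3.78$
\cite{Boot}. The RG exponents in these works rest on a resummation or a
truncation, which one would like to test against exact information in $d=3$.

The $1/N$ expansion supplies such information. For the $O(N)\times O(m)$ model
the first order is due to Kawamura \cite{Kawamura}, and the second order of
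$\eta$ and $\nu$ to Pelissetto, Rossi and Vicari \cite{PRV}. Other exponents
have been obtained at these two orders \cite{Gracey02}. For the ferromagnet
($m=1$), $\eta$ was computed to third order by Vasil'ev, Pis'mak and Honkonen
\cite{VPH}, and their method has recently been applied to a complex scalar
model \cite{Gracey26}. To our knowledge no exponent of the chiral fixed point
is known at that order.

The purpose of this Letter is to obtain it for $\eta$. With ${\cal N}=\pi^2N$,
our result at the chiral fixed point in $d=3$ is
\begin{equation}
\eta=\frac{4(m+1)}{3{\cal N}}+\frac{16(m^2-7m-26)}{27{\cal N}^2}
+\frac{\eta_3}{{\cal N}^3}+O(N^{-4}),
\label{series}
\end{equation}
\begin{eqnarray}
\eta_3&=&\frac{16}{243}\left(206m^3-615m^2-6015m-6328\right)
-\frac{4\pi^2}{81}\left(20m^3+117m^2+423m+416\right)\nonumber\\
&&+\,(m^2+7m+8)\left[\frac{16\pi^2}{3}\ln2-56\,\zeta(3)\right].
\label{main}
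\end{eqnarray}
For the STA ($m=2$) this is
\begin{equation}
\eta_3=-\frac{11360}{9}-\frac{280\pi^2}{3}+\frac{416\pi^2}{3}\ln2
-1456\,\zeta(3).
\label{sta}
\end{equation}
The same calculation covers the antichiral fixed point. We work in the framework
of Ref.~\cite{VPH}: the critical theory is taken to be conformally invariant,
its skeleton equations are solved order by order in $1/N$, and power divergences
are removed by analytic continuation in the indices of the lines.

{\sl Skeleton equations}.
The order parameter $\phi$ is a real $N\times m$ matrix, with Hamiltonian
\begin{equation}
H=\int d^dy\left[\frac12{\rm tr}\,\nabla\phi^T\nabla\phi
+\frac{r_0}{2}{\rm tr}\,\phi^T\phi+f_1({\rm tr}\,\phi^T\phi)^2
+f_2\,{\rm tr}(\phi^T\phi)^2\right].
\end{equation}
The quartic terms are decoupled by a symmetric $m\times m$ field
$\sigma=\sum_A\sigma_AT^A$, with ${\rm tr}\,T^AT^B=\delta^{AB}$, coupled through
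$\frac12{\rm tr}\,\phi\sigma\phi^T$. At the chiral point both the singlet
component $S$ and the traceless components propagate. At the antichiral point
only the traceless ones do \cite{PRV}. We write $d=2\mu$ and denote the
dimensions of $\phi$ and $\sigma_A$ by
\begin{equation}
\alpha=\mu-1+x,\qquad \beta_A=\beta+2k_A,\qquad
\beta=d-2\alpha,\qquad x=\eta/2 .
\end{equation}
Both $x$ and $k_A$ are $O(1/N)$.

Points are integrated with the measure $d^dy/\pi^\mu$, and a line of index $z$
is $|y|^{-2z}$. Propagators are lines with unit amplitude. Let
\begin{equation}
a(z)=\frac{\Gamma(\mu-z)}{\Gamma(z)},\qquad
\Psi(z)=-\frac{a'(z)}{a(z)},\qquad p(z)=\frac1{a(z)a(d-z)} .
\end{equation}
We use three standard rules \cite{Old}.
i) A chain of two lines equals $Q(z_1,z_2)=a(z_1)a(z_2)a(d-z_1-z_2)$ times a
line of index $z_1+z_2-\mu$.
ii) The inverse of a line of index $z$ is $p(z)$ times a line of index $d-z$.
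iii) A star with $z_1+z_2+z_3=d$ equals $a(z_1)a(z_2)a(z_3)$ times a triangle,
whose side opposite to $z_i$ has index $\mu-z_i$.

Let ${\cal S}(\Delta_1,\Delta_2,\Delta_3)$ be the conformal three-point function
with unit amplitude, and $k=(\Delta_1+\Delta_2+\Delta_3-d)/2$. The proper vertex
of three fields of dimensions $\Delta_i$ is
$v\,{\cal S}(d-\Delta_1,d-\Delta_2,d-\Delta_3)$. By rule iii), attaching
propagators to the first two legs gives
\begin{equation}
v\,\frac{a(\Delta_1)a(\Delta_2)a(\Delta_3-k)}{a(k)}\,
{\cal S}(\Delta_1,\Delta_2,d-\Delta_3),
\label{twolegs}
\end{equation}
and attaching all three gives $C\,{\cal S}(\Delta_1,\Delta_2,\Delta_3)$, with
\begin{equation}
C=\frac{v}{a(k)}\prod_{i=1}^3a(\Delta_i)\,a(\Delta_i-k).
\label{threelegs}
\end{equation}
We define the coupling $g$ by $v=g\,a(k)/\prod_ia(\Delta_i-k/2)$. Up to relative
corrections $O(k^2)$,
\begin{equation}
C=g\prod_ia(\Delta_i-k/2),\qquad \theta\equiv vC=g^2a(k).
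\label{norm}
\end{equation}
For $k\to0$ the vertex thus becomes a point vertex of strength $g$.

The integrand of a vacuum graph made of such vertices is conformally invariant.
We define its period $P$ by fixing three integration points at $0$, $e$ and
$\infty$, with $|e|=1$. The result does not depend on which points are chosen.
Two vertices joined by three lines have period $\theta$. Consider the third
Legendre transform \cite{DM}
\begin{equation}
\Phi=-\frac1{12}\sum_{IJK}\theta_{IJK}+\sum_G\frac{P_G}{|{\rm Aut}\,G|}.
\end{equation}
Here $I,J,K$ run over all field components, and $G$ over the vacuum graphs
without self-energy or $\phi\phi\sigma$ vertex insertions. Removing one vertex
from these graphs generates the skeleton expansion of the vertex. The vertex
equations are therefore $\partial\Phi/\partial g_A=0$.

Removing instead a line $I$ with its two end vertices generates the
Bethe-Salpeter kernel in the channel of $I$. It multiplies a vertex with
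external dimension $\Delta$ by a factor $\Lambda(\Delta)$, and the vertex
equation says $\Lambda(\Delta_I)=1$. (In the $\phi$ channel the kernel is a
matrix, and $\Lambda$ is its expectation value in the vertex.) The terms of
$\Phi$ with one line $I$ marked add up to $\theta_I(\Lambda-1)/4$, where
$\theta_I=\sum_{JK}\theta_{IJK}$. Hence
$\partial\Phi/\partial\Delta_I=\theta_I\Lambda'(\Delta_I)/4$.

The propagator equation is equivalent to the cancellation of the shadow pole
between the one-particle exchange and the ladder sum $\Lambda/(1-\Lambda)$
\cite{Mack}. Conformal partial waves carry the Plancherel weight
$p(\Delta)/\theta_I$, up to a factor depending only on $d$ \cite{KKSD}. The
cancellation therefore reads $\theta_I\Lambda'(\Delta_I)=c\,p(\Delta_I)$ with a
constant $c$. At leading order the left side for $\sigma$ is
$-Ng^2\Gamma(\mu)/2$, while Dyson's equation is $p(\beta)=-Ng^2/2$. This fixes
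$c=\Gamma(\mu)$.

Let $h'=p$ and $u_A=Ng_A^2$. All the equations now state that
\begin{equation}
\Omega=Nm\,h(\alpha)+\sum_A\left[h(\beta_A)+\frac{u_A\,a(k_A)}{\Gamma(\mu)}\right]
-\frac4{\Gamma(\mu)}\sum_G\frac{P_G}{|{\rm Aut}\,G|}
\label{Omega}
\end{equation}
is stationary in $\alpha$, $k_A$ and $u_A$. This formulation is suggested by the
extremization of the sphere free energy in Ref.~\cite{FT}, although we do not
use the results of that work. Since the first term is $O(N)$, we need $\Omega$
to order $N^{-2}$.

{\sl Graphs and group factors}.
A graph with $\ell$ loops of $\phi$ and $E$ lines of $\sigma$ is of order
$N^{\ell-E}$. Each loop has at least three vertices. At order $1/N$ there are
two graphs. The tetrahedron is a $\phi$ square with two diagonals, and has
$|{\rm Aut}|=8$. The prism consists of two $\phi$ triangles joined by three
lines, and has $|{\rm Aut}|=12$.

At order $1/N^2$ the loops have sizes $(6)$, $(5,3)$, $(4,4)$, $(4,3,3)$ or
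$(3,3,3,3)$. A $\sigma$ line with both ends on one loop must leave at least two
vertices on either side, or it creates an insertion. This excludes $(5,3)$ and
leaves a single hexagon. Two squares can be joined in two ways. In $(4,3,3)$
each triangle sends two lines to the square, and these must end on opposite
corners. Four triangles must be joined pairwise. The resulting five graphs are
listed in Table~\ref{graphs}.

Set $j=0$ at the chiral point and $j=1/m$ at the antichiral point. For any matrix
$X$,
\begin{equation}
\sum_AT^AXT^A=\frac{X^T+{\rm tr}X}{2}-jX,\qquad
\sum_AT^A\,{\rm tr}(XT^A)=\frac{X+X^T}{2}-j\,{\rm tr}X .
\label{fierz}
\end{equation}
The number of $\sigma$ fields is $ms$, with $s=(m+1)/2-j$. We abbreviate $T^A$
by $A$ inside traces. The tetrahedron and the prism with one marked line have
the factors
\begin{equation}
\lambda_A=\sum_B{\rm tr}(ABAB),\qquad
\xi_A=\sum_{BC}[{\rm tr}(ABC)]^2=\frac{\lambda_A+s}{2}-j .
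\end{equation}
One has $\lambda_S=s$, and $\lambda_A=1/2-j$ for traceless $A$. Define
\begin{equation}
(t,\,q,\,L,\,R,\,M)=\frac1m\sum_A
(\lambda_A,\ \xi_A,\ \lambda_A^2,\ \lambda_A\xi_A,\ \xi_A^2).
\end{equation}
Summing over one index with Eq.~(\ref{fierz}) gives the factors $mc_i$ of
Table~\ref{graphs}:
\begin{equation}
c_1=\frac{s(s+1)}2-jt,\quad c_2=\frac{c_1+s^3}2-jq,\quad
c_3=\frac{L+st}2-jq,\quad c_4=c_3-jt .
\label{ci}
\end{equation}
We shall not need $c_5$. At the chiral point these formulas give
\begin{eqnarray}
&&s=\frac{m+1}2,\qquad t=\frac{m+3}4,\qquad q=\frac{m^2+3m+4}8,\qquad
L=\frac{3m+5}8,\qquad c_2=sq,\nonumber\\
&&R=c_3=c_4=\frac{m^2+7m+8}{16},\qquad M=\frac{m^3+5m^2+14m+12}{32}.
\label{chiral}
\end{eqnarray}

{\sl Tetrahedron and prism}.
From now on periods are quoted without couplings and group factors. These two
graphs are needed to first order in the $k$'s. The first-order terms add, so it
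suffices to keep one vertex extended at a time.

Take a tetrahedron with arbitrary indices and three point vertices. These form a
triangle, which is a proper vertex with $v=1$. The period is then the constant
$C$ of the fourth vertex. The three conditions $k=0$ force each line at the
fourth vertex to exceed the opposite line by the $k$ of that vertex. So, by
Eq.~(\ref{norm}), for any tetrahedron
\begin{equation}
P_{\rm tet}=\prod_{\rm opposite\ pairs}
a\!\left(\frac{\Delta+\Delta'}2\right)[1+O(k^2)].
\label{tet}
\end{equation}
In our case $P_{\rm tet}=U[1-(k_A+k_B)\Psi(\beta)]$ to this order, where
$U=a(\alpha)^2a(\beta)$.

A $\phi$ triangle with vertices $A,B,C$ is a proper three-$\sigma$ vertex. When
$B$ and $C$ are points, Eq.~(\ref{twolegs}) gives its amplitude as
$1+k_A[\Psi(\beta)/2-\Psi(\alpha)]$. In general $k_A$ is replaced by
$\bar k=k_A+k_B+k_C$. We glue two triangles by Eq.~(\ref{threelegs}), in which
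$k=d-3\alpha+\bar k$, and use $a(z)a(\mu-z)=1$. This yields
\begin{equation}
P_{\rm pr}=P_0\left\{1+\bar k\,[\Psi(3\alpha-\mu)-\Psi(\alpha)-\Psi(\beta)]\right\},
\qquad P_0=a(\alpha)^3a(\beta)^3a(3\alpha-\mu).
\label{prism}
\end{equation}

{\sl The five graphs of order $1/N^2$}.
These are needed at $k_A=0$ and to first order in $x$. In $d=3$ we have
$\alpha=1/2+x$, $\beta=2-2x$ and
\begin{equation}
a(z)=-\frac{\sqrt\pi\,2^{2z-2}}{\cos(\pi z)\,\Gamma(2z-1)},\qquad
p(z)=-(z-1)(z-2)(z-{\textstyle\frac32})\cot\pi z .
\label{three}
\end{equation}
In particular $a(\frac12)=\pi^{-1/2}$, $a(1)=\sqrt\pi$ and $a(2)=-2\sqrt\pi$.
Also $\Psi(\frac12)=\Psi(1)=b$ and $\Psi(2)=b+3$, where
$b=\psi(1)+\psi(\frac12)$. Finally $P_0=-12\sqrt\pi\,x+O(x^2)$. Two of the
graphs reduce to the two-loop integral
\begin{equation}
J(n_1,n_2,n_3,n_4;n)=\int\frac{d^3y\,d^3z}{\pi^3}\,
\frac1{|y|^{2n_1}|y-e|^{2n_2}|z|^{2n_3}|z-e|^{2n_4}|y-z|^{2n}} .
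\end{equation}

In $G_1$ we fix three alternate vertices of the hexagon. The other three are
stars, so
\begin{equation}
P_1=U^3 .
\end{equation}

In the cube $G_2$ we integrate four mutually non-adjacent vertices. What remains
is a tetrahedron with indices $\beta,\beta,d-2\beta$ at each vertex, so
\begin{equation}
P_2=U^4a(\beta)^2a(d-2\beta)=-\frac{192}{\sqrt\pi}\,x+O(x^2).
\end{equation}

In $G_3$ the squares are $1234$ and $1'2'4'3'$, and the $\sigma$ lines join $i$
to $i'$. We integrate the stars $1$, $3$ and $2'$, and put $1',4',3'$ at
$0,e,\infty$. The lines $21'$ and $44'$ then have index $\beta$, the lines $24'$
and $41'$ have index $\beta/2$, and the line $24$ has index $d-2\beta$. Thus
\begin{equation}
P_3=U^3J_3,\qquad J_3=J(2-2x,1-x,1-x,2-2x;-1+4x).
\end{equation}
We evaluate $J_3$ in the next part.

In $G_4$ we attach all three $\sigma$ lines to one triangle, which gives
$P_0\,{\cal S}(\beta,\beta,\beta)$. We attach the two remaining lines to the other
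triangle, which gives $(P_0/U)\,{\cal S}(\beta,\beta,2\alpha)$. We send their
common point to infinity and fix the other two points of the second function.
Then $P_4=(P_0^2/U)\,J(\alpha,\alpha,\alpha,\alpha;\mu-\alpha)$. This integral has
a simple pole at $x=0$, which comes from $y$ and $z$ both large. Its singular
part is
\[
Q(1,1)\int_{|y|>1}\frac{d^3y}{\pi^{3/2}}\,|y|^{-6\alpha}=\frac{2\pi}{3x}.
\]
Hence
\begin{equation}
P_4=-48\pi^{5/2}x+O(x^2).
\end{equation}

In $G_5$ we write each $\sigma$ propagator $D$ as $DD^{-1}D$ and attach three
factors $D$ to each triangle. We obtain a tetrahedron whose six lines have index
$2\alpha$ and amplitude $p(\beta)$. Its vertices have $v=P_0$ and
$k=3\alpha-\mu=3x$, so their coupling is
$g=[a(\alpha)a(\beta)a(2\alpha-k/2)]^3$. Since $k$ is small, Eq.~(\ref{tet})
applies:
\begin{equation}
P_5=p(\beta)^6g^4a(2\alpha)^3\,[1+O(x^2)]=64\pi^{3/2}\,[1+36x+O(x^2)] .
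\end{equation}
Here the logarithmic derivative is $-12b+12(b+3)+6b-6b=36$.

{\sl The integral $J_3$}.
It is regular at $x=0$, so we may vary the outer indices and the central index
separately. With central index $-1$ the integral factorizes. Let
$f(y)=|y|^{-4+4x}|y-e|^{-2+2x}$, and denote the integrals of $f$,
$(y\cdot e)f$ and $y^2f$ by $F_0$, $F_1$ and $F_2$. Up to $O(x^2)$, rule i) gives
\[
F_0=-3\pi^{3/2}x,\qquad F_2=\pi^{3/2},\qquad
2F_1=F_0+F_2-Q(2-2x,-x)=\pi^{3/2}(1-4x).
\]
After the change $z\to e-z$ the numerator is $(y+z-e)^2$, and therefore
\begin{equation}
J(2-2x,1-x,1-x,2-2x;-1)=2F_0F_2+F_0^2+2F_1^2-4F_0F_1
=\frac{\pi^3}2(1-8x)+O(x^2).
\label{outer}
\end{equation}

For the central index, let $K(n)=J(1,1,1,1;n)$. We integrate by parts in $y$
\cite{CT}. Using the vector $y-e$ in $J(1,1,1,2;n)$, and the vector $y-z$ in
$K(n+1)$, we get
\begin{eqnarray*}
J(2,1,1,2;n)&=&nJ(1,1,1,2;n)+J(2,0,1,2;n)+nJ(1,0,1,2;n+1)-nK(n+1),\\
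J(1,1,1,2;n)&=&J(2,1,1,1;n)=-(n+{\textstyle\frac12})K(n+1)+J(2,1,0,1;n+1).
\end{eqnarray*}
Put $n=-1+\delta$. The integrals with a zero index are products of chains. To
first order in $\delta$,
\begin{eqnarray*}
J(1,0,1,2;\delta)=J(2,1,0,1;\delta)&=&Q(1,\delta)\,Q(2,{\textstyle\frac12}+\delta)=2\pi\delta,\\
J(2,0,1,2;-1+\delta)&=&Q(2,-1+\delta)\,Q(2,{\textstyle\frac12}+\delta)=6\pi\delta .
\end{eqnarray*}
It follows that
\begin{equation}
J(2,1,1,2;-1+\delta)=\frac{1+\delta}2K(\delta)+2\pi\delta+O(\delta^2).
\label{central}
\end{equation}

To find $K$ we use the Poisson kernel $\Pi_r(y)=r/[\pi^2(y^2+r^2)^2]$. A Feynman
parameter $\sin^2(\omega/2)$ gives
\[
\frac1{y^2(y-e)^2}=\pi^2\int_0^\pi d\omega\;
\Pi_{(\sin\omega)/2}\!\left(y-e\sin^2\frac\omega2\right).
\]
Poisson kernels satisfy $\Pi_r*\Pi_{r'}=\Pi_{r+r'}$. Moreover $\Pi_r*|y|^{-2n}$
is the harmonic extension of $|y|^{-2n}$, which equals
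${\rm Im}(r+i|y|)^{1-2n}/(|y|\cos\pi n)$. For the two angles $\omega,\omega'$ of
$K$ one finds $r+i|y|=e^{i|\omega_-|}\sin\omega_+$, where
$\omega_\pm=(\omega\pm\omega')/2$. Hence
\begin{equation}
K(n)=\frac{8\pi}{\cos\pi n}\int_0^{\pi/2}d\omega_+(\sin\omega_+)^{-2n}
\int_0^{\omega_+}d\omega_-\,\frac{\sin[(1-2n)\omega_-]}{\sin\omega_-}.
\end{equation}
So $K(0)=\pi^3$, and an integration by parts gives
\[
K'(0)=8\pi\int_0^{\pi/2}(\pi-6\omega)\ln\sin\omega\,d\omega
=\pi\,[2\pi^2\ln2-21\zeta(3)].
\]
We used $\int_0^{\pi/2}\ln\sin\omega\,d\omega=-\frac\pi2\ln2$ and
$\int_0^{\pi/2}\omega\ln\sin\omega\,d\omega=\frac7{16}\zeta(3)-\frac{\pi^2}8\ln2$.
Combining the variations (\ref{outer}) and (\ref{central}), with $\delta=4x$,
\begin{equation}
J_3=\frac{\pi^3}2+\pi\,[8-2\pi^2+4\pi^2\ln2-42\zeta(3)]\,x+O(x^2).
\end{equation}

{\sl Solution of the equations}.
We first eliminate $k_A$ and $u_A$ at fixed $\alpha$. At leading order
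$u_A=u\equiv-2p(\beta)$. Put $u_A=u(1+w_A)$ and
\begin{equation}
\tau=\frac{uU}{\Gamma(\mu)},\qquad \rho=\frac{u^2P_0}{\Gamma(\mu)},\qquad
\kappa_A=\tau\lambda_A+\rho\,\xi_A .
\end{equation}
We have $a(k)=\Gamma(\mu)(k-b_0k^2+\dots)$ with $b_0=\psi(1)+\psi(\mu)$, and
$p'(\beta)/p(\beta)=\Psi(\beta)-\Psi(2\alpha)$. By Eqs.~(\ref{tet}) and
(\ref{prism}), the part of $\Omega$ that depends on $w_A$ and $k_A$ is, to order
$N^{-2}$,
\begin{eqnarray}
u\sum_A\Big\{&&w_A\Big(k_A-\frac{\kappa_A}N\Big)
-[b_0+\Psi(\beta)-\Psi(2\alpha)]\,k_A^2\nonumber\\
&&+\frac{k_A}N\Big(\kappa_A\Psi(\beta)
-\rho\,\xi_A[\Psi(3\alpha-\mu)-\Psi(\alpha)]\Big)\Big\}.
\end{eqnarray}
Stationarity in $w_A$ gives $k_A=\kappa_A/N$. We are left with
\begin{equation}
\Omega=Nm\,h(\alpha)+ms\,h(\beta)+\frac{\Omega_2}N+\frac{\Omega_3}{N^2}+O(N^{-3}),
\qquad \Omega_2=-mu\left(\frac{\tau t}2+\frac{\rho q}3\right),
\end{equation}
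\begin{eqnarray}
\Omega_3&=&-u\sum_A\kappa_A\Big\{[b_0-\Psi(2\alpha)]\kappa_A
+\rho\,\xi_A[\Psi(3\alpha-\mu)-\Psi(\alpha)]\Big\}\nonumber\\
&&-\frac{4m}{\Gamma(\mu)}\sum_{i=1}^5\frac{c_i\,u^{E_i}P_i}{|{\rm Aut}\,G_i|}.
\label{Omega3}
\end{eqnarray}
This expansion is made at generic $d$. Near $d=3$ and $x=0$ the only singular
factors are $\Psi(3\alpha-\mu)$ and the integral in $P_4$. Each has a simple pole
at $3\alpha=\mu$, which is cancelled by the zero of $P_0$. The coefficients are
thus analytic there, and we may set $d=3$ in them.

Equation (\ref{three}) gives, up to $O(x^3)$,
\begin{equation}
\pi u=1-6x+\Big(8-\frac{4\pi^2}3\Big)x^2,\qquad
\tau=-\frac4{\pi^2}(1-\pi^2x^2),\qquad \rho=-\frac{24}{\pi^2}\,x .
\end{equation}
We also have $b_0-\Psi(2\alpha)=2+2\pi^2x/3+O(x^2)$ and
$\Psi(3x)-\Psi(\alpha)=-1/(3x)+2+O(x)$. The contribution of the first line of
Eq.~(\ref{Omega3}) to $\pi^5\Omega_3/m$ is then
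\[
32(R-L)+32\left[6M-24R+\left(6-\frac{\pi^2}3\right)L\right]x+O(x^2).
\]
The second line contributes $\sum_ic_iZ_i$, where
$Z_i=-8\pi^{9/2}u^{E_i}P_i/|{\rm Aut}\,G_i|$. The $Z_i$ are given in
Table~\ref{graphs}, with
\begin{equation}
z_3=64-40\pi^2+32\pi^2\ln2-336\,\zeta(3).
\end{equation}
Neither $Z_1$ nor $Z_5$ has a linear term. The slope of $\pi^5\Omega_3/m$ at
$x=0$ is therefore
\begin{equation}
W=\Big(192-\frac{32\pi^2}3\Big)L-768R+192M+96c_2+z_3c_3+48\pi^2c_4 .
\end{equation}

The remaining equation $d\Omega/d\alpha=0$ reads, to order $N^{-3}$,
\begin{eqnarray}
\frac34x\Big[1-\frac{11}3x+\Big(4+\frac{\pi^2}3\Big)x^2\Big]
&=&\frac s{\cal N}\Big[1-6x+\Big(8-\frac{4\pi^2}3\Big)x^2\Big]\nonumber\\
&&+\frac1{{\cal N}^2}\Big\{8q-12t+\Big[\Big(32-\frac{28\pi^2}3\Big)t-96q\Big]x\Big\}
+\frac W{{\cal N}^3}.
\end{eqnarray}
Solving by iteration for $\eta=2x=\sum_n\eta_n{\cal N}^{-n}$, we obtain
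\begin{equation}
\eta_1=\frac83s,\qquad \eta_2=-\frac{224}{27}s^2-32t+\frac{64}3q,
\label{low}
\end{equation}
\begin{equation}
\eta_3=\frac83\left[\Big(\frac{128}{81}-\frac{80\pi^2}{27}\Big)s^3
+\Big(\frac{64}3-\frac{112\pi^2}9\Big)st-\frac{1024}9sq+W\right].
\label{general}
\end{equation}
Inserting the factors (\ref{chiral}) gives Eqs.~(\ref{series})--(\ref{sta}).

Equation (\ref{general}) also holds at the antichiral point, for every $m$, with
$j=1/m$. For $m=2$ one has $s=c_2=1$ and all other factors in it vanish, so that
$\eta_3=63232/243-640\pi^2/81$. This special case is a complex $N$-vector whose
square is coupled to a complex auxiliary field. It appears to be the model of
Ref.~\cite{Gracey26}. We claim no novelty for it and have not compared the two
results.

{\sl Discussion}.
The calculation can be tested in three ways. First, for $m=1$ Eq.~(\ref{main})
becomes
\begin{equation}
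\eta_3=\Big(\frac83\Big)^3\left[-\frac{797}{18}-\frac{61\pi^2}{24}
+\frac{9\pi^2}2\ln2-\frac{189}4\zeta(3)\right].
\end{equation}
This is the known value for the ferromagnet \cite{VPH}. It was not an input, and
every term of Eq.~(\ref{general}) contributes to it, so the agreement tests the
skeleton equations, the list of graphs and the integrals together.

Second, Eq.~(\ref{low}) agrees term by term with the second-order result of
Ref.~\cite{PRV}, Eq.~(4.39) there, at $d=3$.

Third, the continuation to $m=-2$ turns $O(m)$ into $Sp(2)$. The auxiliary field
then has one component, and the theory is the $O(-2N)$ model. This requires
$\eta_3(-2)=-\eta_3(1)/8$, and tests the dependence on $m$. The three polynomials
in Eq.~(\ref{main}) take the values $-12752$, $976$, $16$ at $m=1$, and $1594$,
$-122$, $-2$ at $m=-2$, as required.

Table~\ref{numbers} compares the partial sums for the STA with the three-loop
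estimates of Ref.~\cite{Loison}. At $N=100$ the new term is $3\times10^{-6}$, and
the three-loop value lies $14\%$ above the third-order sum. At $N=24$ and $N=16$
the new term is $1.4\%$ and $3.2\%$ of the total. For smaller $N$ it matters
more than the first two coefficients would suggest, since it exceeds the
second-order term for $N\le14$. At $N=6$ it lowers $\eta$ from $0.061$ to
$0.047$, towards the MC value $0.025(20)$ of Ref.~\cite{Loison}.

The entries of the table are truncated series, and we attach no error bars to
them. In particular $N=6$ is close to present estimates of $N_c$, where the
exponents are expected to have a branch point, so the value at $N=6$ is only
indicative. We have not determined $N_c$, and our result says nothing about the
order of the transition for $N=2$ and $3$. What it provides is one more exact
coefficient in three dimensions, against which resummed series, functional RG
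and bootstrap data at large $N$ can be checked. The third order of $\nu$ would
follow from the same functional (\ref{Omega}), but it requires the skeleton graphs
of order $N^{-3}$ and remains open.

\begin{references}
\bibitem{Kawamura} H. Kawamura, Phys. Rev. B {\bf 38}, 4916 (1988).
\bibitem{Loison} D. Loison, A. I. Sokolov, B. Delamotte, S. A. Antonenko,
K. D. Schotte and H. T. Diep, JETP Lett. {\bf 72}, 337 (2000), cond-mat/0001105.
\bibitem{Six} A. Pelissetto, P. Rossi and E. Vicari, Phys. Rev. B {\bf 63},
140414 (2001); P. Calabrese, P. Parruccini and A. I. Sokolov, Phys. Rev. B
{\bf 68}, 094415 (2003).
\bibitem{Ten} P. Ribeca, arXiv:2610.39307.
\bibitem{KKS} M. V. Kompaniets, A. Kudlis and A. I. Sokolov, Nucl. Phys. B
{\bf 950}, 114874 (2020).
\bibitem{FRG} C. A. S\'anchez-Villalobos, B. Delamotte and N. Wschebor,
Phys. Rev. E {\bf 111}, 034104 (2025).
\bibitem{Boot} M. Reehorst, S. Rychkov, B. Sirois and B. C. van Rees,
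SciPost Phys. {\bf 18}, 060 (2025).
\bibitem{PRV} A. Pelissetto, P. Rossi and E. Vicari, Nucl. Phys. B {\bf 607},
605 (2001), hep-th/0104024.
\bibitem{Gracey02} J. A. Gracey, Phys. Rev. B {\bf 66}, 134402 (2002);
Nucl. Phys. B {\bf 644}, 433 (2002); J. Henriksson, S. R. Kousvos and
A. Stergiou, SciPost Phys. {\bf 9}, 035 (2020).
\bibitem{VPH} A. N. Vasil'ev, Yu. M. Pis'mak and J. R. Honkonen, Theor. Math.
Phys. {\bf 50}, 127 (1982); A. N. Vasil'ev, {\it The Field Theoretic
Renormalization Group in Critical Behavior Theory and Stochastic Dynamics}
(Chapman \& Hall/CRC, 2004).
\bibitem{Gracey26} J. A. Gracey, arXiv:2607.11332; see also {\it Complex cubic
model at order $1/N^3$}, arXiv:2612.07420.
\bibitem{Old} M. D'Eramo, L. Peliti and G. Parisi, Lett. Nuovo Cimento {\bf 2},
878 (1971); A. N. Vasil'ev, Yu. M. Pis'mak and J. R. Honkonen, Theor. Math.
Phys. {\bf 47}, 465 (1981).
\bibitem{DM} C. De Dominicis and P. C. Martin, J. Math. Phys. {\bf 5}, 14 and 31
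(1964).
\bibitem{Mack} G. Mack, J. Phys. (Paris) Colloq. {\bf 34}, C1-99 (1973);
V. K. Dobrev, V. B. Petkova, S. G. Petrova and I. T. Todorov, Phys. Rev. D
{\bf 13}, 887 (1976).
\bibitem{KKSD} D. Karateev, P. Kravchuk and D. Simmons-Duffin, JHEP {\bf 10}
(2019) 217.
\bibitem{FT} L. Fraser-Taliente and J. Wheater, arXiv:2412.10499;
L. Fraser-Taliente, arXiv:2507.16896 and arXiv:2604.15420.
\bibitem{CT} K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B {\bf 192}, 159
(1981).
\end{references}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & $\phi$ loops & $mc_i$ & $E_i$ & $|{\rm Aut}\,G_i|$ & $Z_i$\\
\hline
$G_1$ & $(6)$ & ${\rm tr}(ABCABC)$ & 3 & 12 & $16/3$\\
$G_2$ & $(4,4)$ & ${\rm tr}(ABCD)\,{\rm tr}(ABCD)$ & 4 & 16 & $96x$\\
$G_3$ & $(4,4)$ & ${\rm tr}(ABCD)\,{\rm tr}(ABDC)$ & 4 & 8 & $4\pi^2+z_3x$\\
$G_4$ & $(4,3,3)$ & ${\rm tr}(ABCD)\,{\rm tr}(ACE)\,{\rm tr}(BDE)$ & 5 & 8 &
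$48\pi^2x$\\
$G_5$ & $(3,3,3,3)$ &
${\rm tr}(ABC)\,{\rm tr}(AEF)\,{\rm tr}(BFD)\,{\rm tr}(CDE)$ & 6 & 24 & $-64/3$
\end{tabular}
\end{center}
\caption{\protect\label{graphs}
Skeleton graphs of order $1/N^2$. Each trace is a $\phi$ loop with its vertices
in cyclic order, and each repeated letter is a $\sigma$ line, summed over. The
$Z_i$ are given in $d=3$ up to $O(x^2)$.}
\end{table}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c}
$N$ & three-loop RG \protect\cite{Loison} & order $1/N^2$ \protect\cite{PRV} &
order $1/N^3$ (this work)\\
\hline
6 & 0.0507 & 0.0615 & 0.0471\\
8 & 0.0355 & 0.0472 & 0.0412\\
10 & 0.0305 & 0.0383 & 0.0352\\
12 & 0.0273 & 0.0323 & 0.0305\\
16 & 0.0226 & 0.02447 & 0.02372\\
24 & 0.0167 & 0.01651 & 0.01628\\
100 & 0.0046 & 0.004031 & 0.004028
\end{tabular}
\end{center}
\caption{\protect\label{numbers}
The exponent $\eta$ of the chiral fixed point for $m=2$ and $d=3$. The last two
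columns are partial sums of Eq.~(\protect\ref{series}), without resummation.}
\end{table}

\end{document}
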